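\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\re}{{\rm re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title{Femtogauss magnetogenesis from curvature coupling and a Schwinger bound for arbitrary reheating history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strong a large scale magnetic field can be produced before the end of reheating, once the Schwinger effect is taken into account. We construct a coupling of the electromagnetic (EM) field to the Ricci scalar and the Gauss-Bonnet invariant which is exactly solvable during inflation, and which holds the electric field just below the threshold for electron pair creation throughout a cold reheating phase. For a reheating temperature $T_\re=5$ MeV and every equation of state $0\le\omega\le1$, it gives $(1.9$--$3.0)\times10^{-15}$ G at $k=1\,{\rm Mpc}^{-1}$, with weak coupling and negligible backreaction. This is eight orders of magnitude above the published model-independent Schwinger limit, which neglects the electron mass. We then prove a lower bound on pair creation for an arbitrary classical EM field and an arbitrary state, which a constant field saturates asymptotically. For locally uniform fields it yields an upper limit on the present magnetic strength, for any coupling and any expansion history with $-1\le\omega\le1$, without using Ohm's law. The limit falls as $T_\re^{-3}$, up to a logarithm, below about 1 GeV, and as $T_\re^{-1/3}$ at higher temperatures. At 5 MeV the model comes within a factor of about twelve of the limit for its expansion history.
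\end{abstract}

\maketitle

\section{Introduction}

Galaxies and clusters are magnetized, and the spectra of distant blazars indicate that the voids between them carry a field of at least $10^{-17}$--$10^{-15}$ G, if its coherence length is of the order of a Mpc \cite{Neronov,Taylor}. Astrophysical sources have difficulty filling the voids, which makes a primordial origin attractive \cite{Durrer,Subramanian}. Inflation supplies the long coherence length, provided the conformal invariance of Maxwell's theory is broken \cite{Turner,Ratra}. Three obstacles then arise. The effective charge must stay small, and the EM energy must stay below that of the background \cite{Demozzi}. In addition, the accompanying electric field creates charged pairs, which tend to discharge it \cite{Afshordi}.

The reheating era helps with the first two obstacles. The coupling may keep running after inflation \cite{Kobayashi14,Fujita,Sharma17}, and in this way Fujita and Namba reached about $10^{-14}$ G with the energy density and the curvature perturbation under control \cite{Fujita}. Kobayashi and Sloth showed that Faraday induction alone continues to amplify the field while the universe is a poor conductor \cite{Sloth}. Bamba, Elizalde, Odintsov and Paul \cite{BEOP} applied this idea to a Planck suppressed coupling to the Ricci scalar $R$ and the Gauss-Bonnet invariant $\mathcal G$. They reported a field above $10^{-22}$ G for a reheating equation of state (EoS) in the range $0.28\lesssim\omega\lesssim0.2965$.

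The third obstacle has appeared decisive. Shtanov and Pavliuk \cite{Shtanov} added the Schwinger effect to the energy arguments of \cite{Green,Sloth} and obtained, on the wavelength $\lambda$, the model-independent estimate
\begin{equation}
B_0\lesssim10^{-30}\,g_\re^{-1/6}\left(\frac{\Mp}{T_\re}\right)^{1/3}\frac{\rm Mpc}{\lambda}\ {\rm G},
\label{SP}
\end{equation}
where $g_\re$ counts the relativistic species at reheating. This gives at most $10^{-23}$ G on the Mpc scale, even for MeV reheating. The estimate neglects the electron mass. It also uses Ohm's law for the Schwinger current, which, as its authors point out, is not supported by kinetic calculations \cite{Gorbar}. That a large mass suppresses the current is well known \cite{Afshordi,Iarygina}. Recently Sharma et al.\ \cite{Sharma26} found numerically, again with an Ohmic current, that sub-Hubble modes driven by an axion saturate at an energy density set by the electron mass. The fields they obtain have parsec coherence lengths.

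In this paper we approach the largest attainable field on the Mpc scale from both sides. From below, we give a curvature coupling which produces femtogauss fields for the whole range $0\le\omega\le1$ and avoids all three obstacles. From above, we derive the limit which replaces Eq.~(\ref{SP}). It rests on an exact inequality for the Dirac field, which shows that no shaping of the electric pulse can reduce pair creation below that of a constant field with the same time average. Along the way we find that the Planck suppressed coupling of \cite{BEOP} gives no appreciable field when its mode equation is treated exactly.

The model is defined in Sec.~\ref{sec_model} and the power spectra in Sec.~\ref{sec_spectra}. We solve the mode equation during inflation in Sec.~\ref{sec_inflation} and obtain the present magnetic strength in Sec.~\ref{sec_present}. Sec.~\ref{sec_pairs} proves the inequality for pair creation, and Sec.~\ref{sec_bound} turns it into a limit on magnetogenesis. The last section collects the results and their limitations.

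\section{The model}\label{sec_model}

We take the action
\begin{equation}
S=S_{\rm bg}-\frac14\int d^4x\sqrt{-g}\;h^2(R,\mathcal G)\,F_{\mu\nu}F^{\mu\nu}+S_{\rm Dirac},
\end{equation}
where $h^2=1-4f(R,\mathcal G)$ in the notation of \cite{BEOP}. The first term drives the background. The last describes the minimally coupled electron, with $m=0.511$ MeV and $e=0.303$. The effective charge is $e/h$, so the theory is weakly coupled if $h\ge1$.

The metric is $ds^2=a^2(\eta)(-d\eta^2+d\bx^2)$, with $a=1$ today, and a prime denotes $d/d\eta$. With $H$ the Hubble parameter and $\epsilon=-d\ln H/d\ln a=\frac32(1+\omega)$,
\begin{equation}
R=6H^2(2-\epsilon),\qquad \mathcal G=24H^4(1-\epsilon),\qquad R^2-6\mathcal G=36H^4\epsilon^2 .
\end{equation}
Hence the invariant introduced by Gao \cite{Gao},
\begin{equation}
J=\left[\frac{R+\sqrt{R^2-6\mathcal G}}{12}\right]^{1/2},
\end{equation}
equals $H$ whenever $\epsilon\ge0$.

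The background has the same form as in \cite{BEOP}. Inflation proceeds with a small constant $\epsilon=\epsilon_I>0$, so that $-\eta=1/[(1-\epsilon_I)aH]$, and its end is labelled by the suffix $f$. A phase with a constant EoS parameter $0\le\omega\le1$ follows, and contains no charged plasma. At its end, labelled by ``re'', the energy is converted into radiation \cite{Dai} and the magnetic flux freezes.

We choose the coupling
\begin{equation}
h=\begin{cases}
h_*\tanh^4\!\Big[v_f\,(J/H_f)^{(1-\epsilon_I)/\epsilon_I}\Big], & J\ge H_f,\\[2pt]
(J/H_\re)^{q}, & H_\re\le J\le H_f,\\[2pt]
1, & J\le H_\re,
\end{cases}
\qquad q=\frac{2}{3(1+\omega)},
\label{coupling}
\end{equation}
with $v_f\ll1$ and the continuity condition
\begin{equation}
h_*\tanh^4v_f=(H_f/H_\re)^q .
\label{continuity}
\end{equation}
Since $H\propto(-\eta)^{\epsilon_I/(1-\epsilon_I)}$ during inflation and $H\propto a^{-1/q}$ afterwards, this amounts to
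\begin{equation}
h=h_*\tanh^4(-k_*\eta)\quad\text{(inflation)},\qquad h=\frac{a_\re}{a}\quad\text{(reheating)},
\label{history}
\end{equation}
where $k_*=v_f/|\eta_f|$. Thus $h$ decreases monotonically to unity, and there is no strong coupling.

A coupling which starts to fall during inflation and keeps falling until reheating was proposed in \cite{Fujita}, with one power law $a^{-n}$, $n>5/2$, in both eras. The important difference here is the exponent $n=1$ during reheating, which keeps the physical electric field constant. Sec.~\ref{sec_pairs} will show that a constant field is the optimal choice.

\section{Power spectra and the role of the sign of the coupling}\label{sec_spectra}

Let $A_k(\eta)$ be the mode function of either polarization and $D_k$ its conjugate momentum. In the absence of currents,
\begin{equation}
A_k'=\frac{D_k}{h^2},\qquad D_k'=-k^2h^2A_k .
\label{modes}
\end{equation}
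The variances per logarithmic interval of the physical fields $\mathbf E=-\bA'/a^2$ and $\mathbf B=\nabla\times\bA/a^2$ are
\begin{equation}
\mathcal P_E=\frac{k^3|D_k|^2}{\pi^2a^4h^4},\qquad \mathcal P_B=\frac{k^5|A_k|^2}{\pi^2a^4}.
\end{equation}
As usual, modes which never leave the Hubble radius are treated as vacuum and omitted. We define the present strength and its characteristic wave number by
\begin{equation}
B_0^2=\int\mathcal P_B\,d\ln k,\qquad \frac{B_0^2}{k_B^2}=\int\frac{\mathcal P_B}{k^2}\,d\ln k ,
\label{kB}
\end{equation}
so that $B_0/k_B$ is the root mean square (rms) of the transverse vector potential.

Eq.~(\ref{modes}) implies two exact identities,
\begin{equation}
\big(|A_k'|^2+k^2|A_k|^2\big)'=-4\frac{h'}{h}|A_k'|^2,\qquad
Z_k'=4k^2h^3h'|A_k|^2,
\label{monotone}
\end{equation}
where $Z_k=|D_k|^2+k^2h^4|A_k|^2$. Suppose that $h$ never decreases, and that the mode starts in its vacuum when $h=h_i$. The first identity gives $k^2|A_k|^2\le k/h_i^2$ at all later times. Today, therefore,
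\begin{equation}
\mathcal P_B^{1/2}\le\frac{k^2}{\pi h_i}
\label{nogo}
\end{equation}
for every reheating history.

This applies to the choice $f=(R^q+\mathcal G^{q/2})/\Mp^{2q}$ of \cite{BEOP}, for which $h$ rises to unity. Starting at any time at which $h_i^2\ge1/2$, Eq.~(\ref{nogo}) gives less than $10^{-60}$ G at $k=0.02\,{\rm Mpc}^{-1}$. The larger values found there come from replacing $h''/h$ by a constant times $\eta^{-2}$. That replacement makes $A_k'$ grow roughly as $1/|\eta|$, which the first identity forbids. A useful coupling must decrease by a large factor, as in Eq.~(\ref{coupling}).

\section{Exact solution for the mode function during inflation}\label{sec_inflation}

Put $v=-k_*\eta$ and $\nu=k/k_*$. Eliminating $A_k$ from Eq.~(\ref{modes}) gives
\begin{equation}
\frac{d^2D_k}{dv^2}-\frac{8}{\sinh v\cosh v}\frac{dD_k}{dv}+\nu^2D_k=0 .
\label{Deq}
\end{equation}
In terms of $y=1/\cosh^2v$ and $\vartheta=y\,d/dy$, this is the hypergeometric equation
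\[
\Big[\vartheta^2+\frac{\nu^2}{4}-y\,\vartheta\Big(\vartheta-\frac72\Big)\Big]D_k=0 .
\]
The Bunch-Davies condition $h_*A_k\to\exp(-ik\eta)/\sqrt{2k}$ at $v\to\infty$ selects
\begin{equation}
D_k=-ih_*\sqrt{\frac k2}\,(2\cosh v)^{i\nu}\,
{}_2F_1\Big(-\frac{i\nu}{2},-\frac72-\frac{i\nu}{2};1-i\nu;y\Big).
\end{equation}
At $y=1$, Gauss' summation formula and the duplication formula give
\begin{equation}
2^{i\nu}\,{}_2F_1\big|_{y=1}
=\frac{2^{i\nu}\,\Gamma(1-i\nu)\,\Gamma(\frac92)}{\Gamma(1-\frac{i\nu}2)\,\Gamma(\frac92-\frac{i\nu}2)}
=\prod_{j=1,3,5,7}\frac{j}{j-i\nu}.
\end{equation}
The momentum therefore freezes at a value $\bar D_k$ with
\begin{equation}
|\bar D_k|^2=\frac{kh_*^2}{2}\,\mathcal T(\nu),\qquad \mathcal T(\nu)=\prod_{j=1,3,5,7}\frac{j^2}{j^2+\nu^2}.
\label{frozen}
\end{equation}
Expanding Eq.~(\ref{Deq}) at small $v$ gives $D_k\simeq\bar D_k(1+k^2\eta^2/14)$, and hence $h^2A_k\simeq\bar D_k|\eta|/7$.

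The electric spectrum rises as $k^4$ on large scales and falls as $k^{-4}$ on small ones. Its moments follow from partial fractions in $\nu^2$. For $n=1,2$,
\begin{equation}
I_n=\int_0^\infty\nu^{2n+1}\,\mathcal T\,d\nu
=(-1)^n\,\frac{11025}{2}\left[\frac{9^n\ln9}{5120}-\frac{25^n\ln25}{9216}+\frac{49^n\ln49}{46080}\right],
\label{moments}
\end{equation}
that is, $I_1=4.03$ and $I_2=106.1$.

\section{Present magnetic strength for a reheating phase with constant equation of state}\label{sec_present}

We use $\Mp=2.435\times10^{18}$ GeV, $1\,{\rm Mpc}^{-1}=6.39\times10^{-39}$ GeV and $1\,{\rm G}=1.95\times10^{-20}\,{\rm GeV}^2$. With $\hat T=T_\re/(5\,{\rm MeV})$ and $\hat g=g_\re/10.75$, the Friedmann equation and entropy conservation give
\begin{equation}
H_\re=1.115\times10^{-23}\,\hat g^{1/2}\,\hat T^{2}\ {\rm GeV},\qquad
a_\re=3.35\times10^{-11}\,\hat g^{-1/3}\,\hat T^{-1}.
\label{thermal}
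\end{equation}
Numerical values in this section refer to $\hat T=\hat g=1$ unless stated otherwise. Then $a_\re H_\re=5.8\times10^4\,{\rm Mpc}^{-1}$.

\subsection{Electromagnetic mode function during reheating}

Since $h'\le0$, the second identity in Eq.~(\ref{monotone}) gives $|D_k|^2\le Z_k(\eta_f)$ after inflation. For $k|\eta_f|\ll1$ we have $Z_k(\eta_f)\simeq|\bar D_k|^2$. Integrating the first of Eqs.~(\ref{modes}), and using $h'\le0$ again,
\[
h^2|A_k|\le Z_k^{1/2}(\eta_f)\,\big(|\eta_f|+\eta-\eta_f\big).
\]
By the second of Eqs.~(\ref{modes}), the relative change of $D_k$ during reheating is then at most about $(2k/a_\re H_\re)^2$. This is $10^{-9}$ on the Mpc scale.

The modes with $k\gtrsim a_\re H_\re$ do evolve, but they obey $|D_k|^2\le Z_k(\eta_f)$ and $k^2|A_k|^2\le Z_k(\eta_f)$, where $k^3Z_k(\eta_f)$ falls as $k^{-4}$. They are negligible in both $\langle E^2\rangle$ and $B_0^2$.

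We may thus set $D_k=\bar D_k$. Because $a^2h^2=a_\re^2$, the physical electric field at each point is constant during reheating, with
\begin{equation}
E_{\rm rms}=\sqrt{\frac{I_1}{2\pi^2}}\;\frac{h_*k_*^2}{a_\re^2}=0.452\,\frac{h_*k_*^2}{a_\re^2}.
\label{Erms}
\end{equation}
Before that it is smaller, growing as $a^{6-8\epsilon_I}$ once $v\ll1$. For $a_f\ll a_\re$, the final vector potential is
\begin{equation}
\bA(\eta_\re,\bx)=-\mathbf E(\bx)\int^{a_\re}\frac{da}{H}=-\frac{2}{5+3\omega}\,\frac{a_\re}{H_\re}\,\mathbf E(\bx).
\end{equation}
Eqs.~(\ref{kB}) and (\ref{moments}) now give
\begin{equation}
B_0=\frac{2}{5+3\omega}\,\frac{a_\re}{H_\re}\,k_BE_{\rm rms},\qquad k_B=\sqrt{I_2/I_1}\;k_*=5.13\,k_* .
\label{B0general}
\end{equation}

\subsection{Pair creation and the current magnetic strength}

A slowly varying electric field creates pairs at the rate per unit volume \cite{Schwinger,Nikishov}
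\begin{equation}
\mathcal R(E)=\frac{(eE)^2}{4\pi^3}\exp\Big(-\frac{\pi m^2}{eE}\Big).
\label{rate}
\end{equation}
This is accurate here, since $B\ll E$ and the parameters found below give $H/m\lesssim10^{-6}$ and $mH/eE\lesssim10^{-4}$. The corners of Eq.~(\ref{history}) are understood to be rounded smoothly over a small fraction of an e-fold. This does not affect the estimates above, which use only $h'\le0$.

Consider a comoving Hubble volume at reheating in which the field is $E$. Using $H\ge H_\re$, the number of pairs ever created in it is at most
\begin{equation}
\frac{4\pi\,\mathcal R(E)}{3(a_\re H_\re)^3}\int^{a_\re}\frac{a^2\,da}{H}\le\frac{4\pi\,\mathcal R(E)}{9H_\re^4}.
\end{equation}
At $eE=\pi m^2/180$ the right hand side is $1.5\times10^{73}\exp(-180)\simeq10^{-5}$. We take the rms field to be half this threshold,
\begin{equation}
eE_{\rm rms}=\frac{\pi m^2}{360},\qquad E_{\rm rms}=7.5\times10^{-9}\ {\rm GeV}^2 .
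\label{choice}
\end{equation}
The variable $3E^2/E_{\rm rms}^2$ is chi-squared with three degrees of freedom, and exceeds 12 with probability $0.0074$. In more than $99\%$ of space, therefore, a Hubble volume typically contains no pair at all.

Charges created in the remaining regions travel less than $2/(a_\re H_\re)\simeq34$ comoving parsecs before reheating, so they cannot discharge the rest. Moreover, $\mathbf B$ and $\mathbf E$ at one point are independent for a parity invariant Gaussian field. Removing those regions thus leaves the rms of $\mathbf B$ unchanged. Eqs.~(\ref{thermal}), (\ref{B0general}) and (\ref{choice}) give our first result,
\begin{equation}
\boxed{\;B_0=\frac{1.48\times10^{-14}\ {\rm G}}{5+3\omega}\;\hat g^{-5/6}
\left(\frac{5\ {\rm MeV}}{T_\re}\right)^{3}\frac{k_B}{{\rm Mpc}^{-1}}\;}
\label{B0model}
\end{equation}

For $k_B=1\,{\rm Mpc}^{-1}$, Eq.~(\ref{Erms}) fixes $h_*=1.2\times10^{49}$. Eq.~(\ref{continuity}) then fixes the inflationary scale,
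\begin{equation}
\left(\frac{H_f}{H_\re}\right)^{4-3q}=h_*\left[\frac{k_*}{(1-\epsilon_I)a_\re H_\re}\right]^4=1.6\times10^{27}
\qquad(\epsilon_I=0.02).
\end{equation}
Table~\ref{tab_model} lists the outcome. The lowest allowed reheating temperature is about 5--6 MeV \cite{deSalas,Barbieri}. For every $0\le\omega\le1$, the field still exceeds $10^{-15}$ G at 6 MeV, and $2\times10^{-16}$ G at the limit of 10 MeV adopted in \cite{BEOP}.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$\omega$ & $q$ & $H_f$ (GeV) & $B_0$ (G)\\ \hline
$0$ & $2/3$ & $4.5\times10^{-10}$ & $3.0\times10^{-15}$\\
$1/3$ & $1/2$ & $8.5\times10^{-13}$ & $2.5\times10^{-15}$\\
$1$ & $1/3$ & $1.3\times10^{-14}$ & $1.9\times10^{-15}$
\end{tabular}
\caption{The model for $T_\re=5$ MeV, $k_B=1\,{\rm Mpc}^{-1}$ and $\epsilon_I=0.02$.}
\label{tab_model}
\end{table}

\subsection{Backreaction and induced curvature perturbation}

During reheating the EM share of the energy density is
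\begin{equation}
\Omega_{\rm em}=\frac{h^2E_{\rm rms}^2}{6\Mp^2H^2}=1.3\times10^{-8}\left(\frac{a_\re H_\re}{aH}\right)^2\le1.3\times10^{-8}.
\end{equation}
During inflation it is largest at $\eta_f$, where it is below $2\times10^{-17}$.

The dependence of $h$ on the metric adds a contribution. With a lapse $N$, the long wavelength Lagrangian is $a\,h^2\dot\bA^2/2N$, where $h$ is a function of $J=\dot a/Na$. Varying $N$ multiplies the electric energy by $1+2\,d\ln h/d\ln J$. This factor is at most $7/3$ during reheating and at most $8/\epsilon_I$ during inflation, so the backreaction remains negligible.

With these factors included, the usual order of magnitude estimate $\zeta_{\rm em}\sim\Omega_{\rm em}/\epsilon$ \cite{Green} gives $\zeta_{\rm em}\lesssim10^{-7}$. This is well below the observed amplitude of $5\times10^{-5}$.

\section{Lower bound on Schwinger production in an arbitrary electromagnetic field}\label{sec_pairs}

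Eq.~(\ref{B0model}) shows that Eq.~(\ref{SP}) is not the true limit. To find the true limit we cannot rely on Eq.~(\ref{rate}). A general coupling may vary rapidly, and interference, Pauli blocking or the annihilation of earlier pairs might then lower the yield. We therefore derive an inequality which covers all these possibilities.

Let $\bA(\eta,\bx)$ be any smooth bounded potential in the gauge $A_0=0$, on an interval $[\eta_1,\eta_2]$ of length $\tau$. The conformally rescaled Dirac field evolves with the Hamiltonian
\begin{equation}
\sH(\eta)=\bal\cdot\boldsymbol\pi+\beta\,ma,\qquad \boldsymbol\pi=-i\nabla-e\bA,
\end{equation}
whose propagator from $\eta_1$ to $\eta_2$ we call $\sU$. Any state has a one-particle density matrix $0\le\gamma\le1$, and $\gamma_2=\sU\gamma_1\sU^\dagger$. The suffixes 1 and 2 refer to the two ends of the interval.

Choose a unit vector $\bn$ and a smooth window $0\le\chi(\bx)\le1$ of compact support, and let $V=\int\chi^2d^3x$. Along the light ray $\bx+\bn(\eta-\eta_1)$, the Lorentz force builds up the momentum
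\begin{equation}
\bK(\eta,\bx)=-e\bA(\eta_1,\bx)+e\int_{\eta_1}^{\eta}\big[-\bA'+\bn\times(\nabla\times\bA)\big]\,d\eta ,
\end{equation}
where the integrand is evaluated on the ray. Define
\begin{align}
\bar K(\eta)&=\frac1V\int\chi^2\,\bn\cdot\bK\;d^3x,\qquad \Delta=\bar K_2-\bar K_1,\\
M^2(\eta)&=m^2a^2+\frac1V\int\Big(\chi^2\,|\bK-\bn\bar K|^2+|\nabla\chi|^2\Big)d^3x .
\label{M}
\end{align}
Thus $\Delta$, assumed positive, is the mean electric impulse. The effective mass $M$ contains all effects of gradients and of transverse forces.

Fix $0<\theta<1/4$ and put $\Lambda=(1-4\theta)\Delta$. Let $\sP_1$ project on the spectrum of $\sH_1$ below $-\theta\Delta$, and $\sP_2$ on the spectrum of $\sH_2$ above $\theta\Delta$. Then
\begin{equation}
N_1={\rm tr}\,\sP_1(1-\gamma_1)\sP_1,\qquad N_2={\rm tr}\,\sP_2\gamma_2\sP_2
\end{equation}
count the initial antiparticles and the final particles with comoving energy at least $\theta\Delta$. We show in four steps that they cannot both be small.

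\begin{itemize}

\item \underline{Wave packets on the light rays}:
Let $w_r$, $r=1,2$, be orthonormal spinors with $\bn\cdot\bal\,w_r=w_r$. For each momentum $\bp$ define the normalized packet
\begin{equation}
\phi\big(\eta,\bx+\bn(\eta-\eta_1)\big)=\frac{\chi(\bx)}{\sqrt V}\,
\exp\Big(i\bp\cdot\bx+ie\int_{\eta_1}^{\eta}\bn\cdot\bA\,d\eta\Big)\,w_r .
\end{equation}
Split $\sH=\sH_\parallel+\sH_\perp$ with $\sH_\parallel=(\bn\cdot\bal)(\bn\cdot\boldsymbol\pi)$, and let $\Pi=(1-\bn\cdot\bal)/2$. Since $\sH_\perp$ anticommutes with $\bn\cdot\bal$,
\begin{equation}
i\phi'=\sH_\parallel\phi,\qquad \Pi\phi=0,\qquad \Pi\,\sH_\perp\phi=\sH_\perp\phi .
\label{packet}
\end{equation}

The gradient of the phase of $\phi$, minus $e\bA$, equals $\bp+\bK$. Therefore $\sH-\bn\cdot\bp-\bar K$ acts on $\phi$ by replacing $\chi w_r$ with $(\mathbf b\cdot\bal+b_0\beta)w_r$, where
\[
\mathbf b=(\bp_\perp+\bK-\bn\bar K)\chi-i\nabla\chi,\qquad b_0=ma\chi .
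\]
The operator $\sH_\perp$ does the same with the transverse part of $\mathbf b$. Any product of three of the matrices $\alpha_i,\beta$ is traceless, so
\[
\frac12\sum_r\big|(\mathbf b\cdot\bal+b_0\beta)w_r\big|^2=|\mathbf b|^2+b_0^2 .
\]
Let an overline denote the average over $r$ and over $\pm\bp_\perp$, which removes the term linear in $\bp_\perp$. We obtain
\begin{equation}
\overline{\|\sH_\perp\phi\|^2}\le\overline{\|(\sH-\bn\cdot\bp-\bar K)\phi\|^2}=p_\perp^2+M^2 .
\label{variance}
\end{equation}

\item \underline{A sum rule for the survival amplitude}:
Let $c(\bp)=\langle\phi_2|\sU\phi_1\rangle$. The shift $\bp\to\bp+z\bn$ multiplies the packet at the point $\bx$ by $\exp[iz(\bn\cdot\bx-\eta+\eta_1)]$. Removing the same factor from the exact solution gives $c(\bp+z\bn)=\langle\phi_2|\psi_z(\eta_2)\rangle\equiv C(z)$, where
\begin{equation}
\psi_z'=(-i\sH+2iz\Pi)\psi_z,\qquad\psi_z(\eta_1)=\phi_1 .
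\end{equation}
The function $C$ is entire. For ${\rm Im}\,z\ge0$ the norm of $\psi_z$ cannot grow, so $|C|\le1$ there.

Take $z=iy$ with $y>0$, and set
\[
\delta=\psi_{iy}-\phi,\qquad \sigma=\int_{\eta_1}^{\eta_2}\|\sH_\perp\phi\|^2d\eta,\qquad X^2=\int_{\eta_1}^{\eta_2}\|\Pi\delta\|^2d\eta .
\]
Eq.~(\ref{packet}) gives $\delta'=(-i\sH-2y\Pi)\delta-i\sH_\perp\phi$, and hence
\[
\big(\|\delta\|^2\big)'\le-4y\|\Pi\delta\|^2+2\|\Pi\delta\|\,\|\sH_\perp\phi\| .
\]
Integrating from $\delta(\eta_1)=0$ yields $0\le-4yX^2+2X\sqrt\sigma$, that is, $X\le\sqrt\sigma/2y$. Eq.~(\ref{packet}) also gives $\langle\phi|\psi_{iy}\rangle'=-i\langle\sH_\perp\phi|\Pi\delta\rangle$. It follows that
\begin{equation}
|C(iy)-1|\le X\sqrt\sigma\le\frac{\sigma}{2y}.
\end{equation}

A bounded analytic function in the upper half plane satisfies \cite{Garnett}
\[
\ln|C(iy)|\le\frac1\pi\int_{-\infty}^\infty\frac{y\,\ln|C(z)|}{z^2+y^2}\,dz .
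\]
Multiplying by $-2\pi y$ and letting $y\to\infty$, we find by monotone convergence
\begin{equation}
-\int_{-\infty}^{\infty}\ln|c(\bp+z\bn)|^2\,dz\le\pi\int_{\eta_1}^{\eta_2}\|\sH_\perp\phi\|^2d\eta .
\label{sumrule}
\end{equation}
For a two-level system this is a known consequence of the Zakharov-Shabat trace formula \cite{ZS}, used to bound the energy of magnetic resonance pulses \cite{Epstein}. The argument above requires no symmetry of the field.

\item \underline{Packets which cross the mass gap}:
Let $u=-\bn\cdot\bp-\bar K_1$. By Eq.~(\ref{variance}), the packet has energy near $-u$ initially and near $\Delta-u$ finally. For any $P>0$ we restrict the momenta to
\begin{equation}
2\theta\Delta\le u\le(1-2\theta)\Delta,\qquad p_\perp\le P,
\label{window}
\end{equation}
and write $\int d\mu$ for $\sum_r\int d^3p/(2\pi)^3$ over this range.

The range of $u$ has length $\Lambda$, and $-\ln|c|^2\ge0$ everywhere. By Eqs.~(\ref{variance}) and (\ref{sumrule}), the average of $-\ln|c|^2$ over $u$, $r$ and $\pm\bp_\perp$ is therefore at most $\pi(p_\perp^2\tau+\int M^2d\eta)/\Lambda$. Jensen's inequality, followed by the Gaussian integral over $\bp_\perp$, gives
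\begin{equation}
\int|c|^2d\mu\ge n_*\equiv\frac{\Lambda^2}{4\pi^3\tau}
\Big[1-\exp\Big(-\frac{\pi P^2\tau}{\Lambda}\Big)\Big]
\exp\Big(-\frac{\pi}{\Lambda}\int_{\eta_1}^{\eta_2}M^2d\eta\Big).
\label{nstar}
\end{equation}

\item \underline{Counting the quanta}:
The identity $\sU=\sU(1-\gamma_1)+\gamma_2\sU$ gives $|c|\le\|(1-\gamma_1)\phi_1\|+\|\gamma_2\phi_2\|$. Inserting the projectors,
\begin{equation}
|c|\le\|(1-\gamma_1)\sP_1\phi_1\|+\|\gamma_2\sP_2\phi_2\|+\sum_{j=1,2}\|(1-\sP_j)\phi_j\| .
\label{triangle}
\end{equation}
Over all momenta, $V\sum_r\int|\phi\rangle\langle\phi|\,d^3p/(2\pi)^3$ is $1-\Pi$ times the translated window $\chi^2$. Hence $\int|\phi\rangle\langle\phi|\,d\mu\le1/V$. As $\gamma^2\le\gamma$ and $(1-\gamma)^2\le1-\gamma$, the squares of the first two terms integrate to at most $N_1/V$ and $N_2/V$.

For the remaining terms, the spectral theorem gives
\[
\|(1-\sP_1)\phi_1\|\le\frac{\|(\sH_1+u)\phi_1\|}{u-\theta\Delta},\qquad
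\|(1-\sP_2)\phi_2\|\le\frac{\|(\sH_2-\Delta+u)\phi_2\|}{\Delta-u-\theta\Delta}.
\]
The inverse square of either denominator has a $u$ integral below $1/(\theta\Delta)$. Eq.~(\ref{variance}) then gives
\[
\int\|(1-\sP_j)\phi_j\|^2d\mu\le\frac{P^2(M_j^2+P^2/2)}{4\pi^2\theta\Delta}.
\]

\end{itemize}

Applying the triangle inequality in $L^2(d\mu)$ to Eq.~(\ref{triangle}), we arrive at our second result,
\begin{equation}
\boxed{\;\sqrt{\frac{N_1}{V}}+\sqrt{\frac{N_2}{V}}\ \ge\ \sqrt{n_*}-\sum_{j=1,2}\sqrt{\frac{P^2(M_j^2+P^2/2)}{4\pi^2\theta\Delta}}\;}
\label{main}
\end{equation}
It holds for every state and for every choice of $\bn$, $\chi$, $\theta$ and $P$. No adiabatic or weak field approximation has been made.

For a uniform field and a translation invariant state, the same proof applies with plane waves, $\chi=1$. The ratios $N_j/V$ are then number densities, and only momenta in the range (\ref{window}) need be counted. If the field also stays on one axis, with arbitrary magnitude and sign, we take $\bn$ along that axis and choose the gauge $\bA(\eta_1)=0$. This gives
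\begin{equation}
M=ma,\qquad\Delta=e\,|\bA(\eta_2)-\bA(\eta_1)| .
\label{uniform}
\end{equation}

The inequality is sharp. Consider such a field in flat space, with time average $\bar E$, acting on the vacuum, so that $N_1=0$ and $\Delta=e\bar E\tau$. Taking $\tau\to\infty$, then $P\to\infty$ and $\theta\to0$, the number $N$ of created pairs satisfies
\begin{equation}
\liminf_{\tau\to\infty}\frac{N}{V\tau}\ge\frac{(e\bar E)^2}{4\pi^3}\exp\Big(-\frac{\pi m^2}{e\bar E}\Big)=\mathcal R(\bar E),
\end{equation}
whatever the pulse shapes. By Eq.~(\ref{rate}), a constant field gives equality, in both the exponent and the prefactor.

\section{Constraint from Schwinger backreaction for arbitrary coupling and reheating history}\label{sec_bound}

We now leave the EM action unspecified and make three assumptions.

\begin{enumerate}
\item[(i)] Until reheating at $T_\re\ge5$ MeV, the expansion has $H\le\Mp$ and $-1\le\omega\le1$, with any time dependence. The initial magnetic field is negligible. After reheating, the entropy and the magnetic flux are conserved.

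\item[(ii)] At each point, this history can be divided into steps of $\xi\le1/3$ e-folds. Within a step, the electrons can be treated as a homogeneous Dirac system, of mass at most $m$, in a uniform classical field with a fixed axis. The axis may differ between steps and between points.

\item[(iii)] Neither $E^2/2$ nor the energy density of the electrons and positrons exceeds $\rho=3\Mp^2H^2$.
\end{enumerate}

For $\xi=1/3$, assumption (ii) is the long wavelength approximation also used in \cite{Afshordi,Shtanov}, without the requirement of slow time variation. Assumption (iii) expresses weak coupling and an upper limit on the energy. We apply it only to the finite momentum range (\ref{window}), so the divergence which renormalizes the charge does not enter. We do not assume that the Schwinger current is small. The potential $\bA$ is the full field, including the part which that current produces.

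\subsection{Growth of the vector potential}

Consider one step, and let $W$ be the maximum of $a^4\rho$ during it. In Eqs.~(\ref{main}) and (\ref{uniform}) choose
\[
\theta=\frac1{40},\qquad P^4=W,\qquad\text{so that}\qquad \Lambda=\frac{9\Delta}{10},\qquad\theta\Delta=\frac{\Lambda}{36}.
\]
Assumption (iii) gives $N_j/V\le W/(\theta\Delta)$. Since $m^4<\rho$, we have $M_j^2\le\sqrt W$, and each subtracted term in Eq.~(\ref{main}) is below $0.195\sqrt{W/(\theta\Delta)}$. Thus $n_*\le5.72\,W/(\theta\Delta)$.

Assumption (iii) also gives $\Delta\le e\sqrt{2W}\,\tau$, whence $\pi P^2\tau/\Lambda>8$. Inserting Eq.~(\ref{nstar}), and using $4\pi^3\times36\times5.72/0.999<30^3$, we obtain
\begin{equation}
\Lambda^3\exp\Big(-\frac{\pi\Sigma}{\Lambda}\Big)\le30^3\,W\tau,\qquad
\Sigma=m^2\int_{\rm step}a^2d\eta=m^2\int_{\rm step}\frac{da}{H}.
\end{equation}
For any $L>0$, either $\Lambda\le\pi\Sigma/L$ or the exponential exceeds $\exp(-L)$. In both cases
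\begin{equation}
\Lambda\le\frac{\pi\Sigma}{L}+30\exp(L/3)\,(W\tau)^{1/3}.
\label{step}
\end{equation}

Because $0\le\epsilon\le3$, at every instant of the step we have $W\le3\Mp^2H^2a^4\exp(4\xi)$ and $\tau\le\xi\exp(2\xi)/(aH)$. Taking the cube root of the product and averaging over $\ln a$,
\begin{equation}
(W\tau)^{1/3}\le\exp(2\xi)\,\xi^{-2/3}\int_{\rm step}(3\Mp^2H)^{1/3}da .
\end{equation}

Eq.~(\ref{main}) holds for any state, so Eq.~(\ref{step}) applies to every step, whatever the earlier steps have produced. We can therefore add the steps to bound $|\bA(\eta_\re,\bx)|$ at each point. By Eq.~(\ref{kB}), this also bounds $B_0/k_B$. With $10\pi/9<3.5$ and $\frac{100}{3}\,3^{1/3}\exp(2/3)<100$, we reach our third result,
\begin{equation}
\boxed{\;B_0\le\frac{k_B}{e}\,\min_{L>0}\left[\frac{3.5\,m^2}{L}\int^{a_\re}\frac{da}{H}
+\frac{100\exp(L/3)}{\xi^{2/3}}\int^{a_\re}(\Mp^2H)^{1/3}\,da\right]\;}
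\label{bound}
\end{equation}
The same expression, with $k$ in place of $k_B$, bounds the rms field of all modes with wave number below $k$.

\subsection{Limit on the current magnetic strength}

The expansion history can be eliminated. Assumption (i) implies $H_\re\le H\le\min[\Mp,H_\re(a_\re/a)^3]$, so that
\begin{equation}
\int^{a_\re}\frac{da}{H}\le\frac{a_\re}{H_\re},\qquad
\int^{a_\re}H^{1/3}da\le a_\re H_\re^{1/3}\Big(1+\frac13\ln\frac{\Mp}{H_\re}\Big)<33\,a_\re H_\re^{1/3}.
\end{equation}
With Eq.~(\ref{thermal}), this gives
\begin{equation}
B_0\le\frac{k_B}{{\rm Mpc}^{-1}}\,\min_{L>0}\left[
\frac{3.0\times10^{-12}\ {\rm G}}{L\,\hat g^{5/6}\,\hat T^{3}}
+\frac{4.9\times10^{-21}\ {\rm G}}{\xi^{2/3}\,\hat g^{1/6}\,\hat T^{1/3}}\exp(L/3)\right].
\label{numeric}
\end{equation}
The second term has the scaling of Eq.~(\ref{SP}). That scaling is thus established at high temperature without Ohm's law, although with a larger coefficient. The first term is absent from Eq.~(\ref{SP}), and it dominates below about 1 GeV.

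Table~\ref{tab_bound} compares Eq.~(\ref{numeric}) with the limit from the field energy alone \cite{Green,Sloth,Shtanov}. In our normalization that limit follows from $E\le\sqrt6\,\Mp H$ and reads $B_0\le\sqrt6\,\Mp a_\re k_B$. The improvement is three to seven orders of magnitude. In particular, for $\xi=1/3$ a femtogauss field at $1\,{\rm Mpc}^{-1}$ requires $T_\re<25$ MeV, whereas the energy argument allows 100 GeV.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$T_\re$ & $L$ & Eq.~(\ref{numeric}) (G) & field energy alone (G)\\ \hline
5 MeV & 40 & $8.2\times10^{-14}$ & $6.5\times10^{-11}$\\
25 MeV & 29 & $9.3\times10^{-16}$ & $1.3\times10^{-11}$\\
100 MeV & 20 & $2.2\times10^{-17}$ & $3.3\times10^{-12}$\\
1 GeV & 7 & $7.2\times10^{-20}$ & $3.3\times10^{-13}$\\
100 GeV & 0.05 & $3.9\times10^{-22}$ & $3.3\times10^{-15}$
\end{tabular}
\caption{Upper limits on $B_0$ for $k_B=1\,{\rm Mpc}^{-1}$, $\xi=1/3$ and $\hat g=1$. A larger $\hat g$ lowers both limits.}
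\label{tab_bound}
\end{table}

For the background of Sec.~\ref{sec_model}, the first term of Eq.~(\ref{numeric}) is multiplied by $2/(5+3\omega)$, exactly as in Eq.~(\ref{B0general}). At 5 MeV the limit becomes $3.5\times10^{-14}$ G for $\omega=0$ (with $L=37$) and $2.3\times10^{-14}$ G for $\omega=1$ (with $L=36$). These values are about twelve times those of Table~\ref{tab_model}. The model thus reproduces the dependence of the first term on $T_\re$, $\omega$ and $k_B$, up to the slowly varying factor $L$. We do not claim that the coefficient of the second term is optimal.

At the lowest temperatures the limit is insensitive to the step length in assumption (ii). As a rough estimate, take $\bn$ along the direction in which the transverse Lorentz force vanishes. A field varying on the scale $1/k$ then has $|\bK-\bn\bar K|\sim k\tau\Delta$ in Eq.~(\ref{M}). For $eE\lesssim m^2$, $k=1\,{\rm Mpc}^{-1}$ and $T_\re=5$ MeV, this is small compared with $ma$ once $\xi\lesssim10^{-8}$. Even for $\xi=10^{-8}$, Eq.~(\ref{numeric}) with $L=12$ gives $3.1\times10^{-13}$ G, less than four times the first entry of Table~\ref{tab_bound}.

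\section{Conclusion}

We have constructed a coupling to the Ricci scalar and the Gauss-Bonnet invariant which generates femtogauss fields on the Mpc scale. It works for every reheating EoS between 0 and 1, is weakly coupled, and carries a fraction of order $10^{-8}$ of the energy. Its electric field stays constant during reheating and creates essentially no pairs in more than $99\%$ of space. The resulting strength, Eq.~(\ref{B0model}), exceeds the limit (\ref{SP}) by eight orders of magnitude, with no change to the electron mass.

We have also shown that little room remains above this value. The exact inequality (\ref{main}) ties the number of charged quanta to the change of the vector potential, and hence to the magnetic field itself. Under assumptions (i)--(iii) it gives the limit (\ref{bound}), for any coupling and with the Schwinger current included. Within this class, the large scale field constrains the reheating temperature much more strongly than the EoS parameter. The limit does not cover later dynamo action or an inverse cascade, nor models which make the electron heavier in the early universe.

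The model has three limitations, none of which affects the limit. First, as in \cite{BEOP,Sloth}, no plasma may be present before the end of reheating, which excludes a gradual decay of the inflaton into charged particles. Second, inflation occurs at a low scale, so the observed curvature perturbation must come from another field. Third, the coupling is very large and acts at low curvature, and we have treated it as a classical function without supplying an ultraviolet completion.

Concerning the last point, Eq.~(\ref{coupling}) is needed only near the cosmological trajectory in the $(R,\mathcal G)$ plane, and should not be extended to dense matter today. For $\omega>1/3$ the reheating part of this trajectory has $R<0$. One may then set $h=1$ wherever $R\ge0$ and the curvature is well below the inflationary one, which includes vacuum, radiation and ordinary matter. Finding a microscopic origin for such a coupling remains open.

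\end{document}
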